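\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\var}{Var}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\hZ}{\widehat{\mathbf{Z}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\given}{\,|\,}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Efficient adjustment within strata]{Efficient adjustment within strata:\\
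A short proof that minimal outcome information is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adjusting for covariate information that predicts only the treatment inflates
the variance of treatment effect estimators. Christgau, Lundborg and Hansen made
this precise for covariates in an arbitrary measurable space. They identified
the least information that is sufficient for the outcome, and they computed the
variance added by adjusting for more. We give a short proof of their theorem
under its original assumptions. Once the treatment and the minimal information
are held fixed, the influence function is a constant plus randomly weighted
noise, and the variance comparison reduces to a single second moment.

A similar calculation bounds the asymptotic variance from below, uniformly over
all representations of the covariates. We use the bound in a short proof of the
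limit theorem for their estimator, DOPE, with one moment assumption removed.
\end{abstract}

\maketitle

\section{Introduction}
An average treatment effect can usually be identified by adjusting for many
different summaries of the covariates, and the choice affects the precision of
the estimate. \citet{clh}, henceforth CLH, studied this choice without a
graphical model by treating each summary as a $\sigma$-algebra. Their main
result, Theorem~3.3, says that there is a smallest $\sigma$-algebra $\cQ$ that
is sufficient for the outcome given the treatment. It also says that $\cQ$ has
the smallest asymptotic variance among the sufficient $\sigma$-algebras, and it
gives an exact formula for the difference.

In this paper we derive that formula from an elementary identity. Let $a$ be a
constant and $w$ a random weight, and suppose that $\varepsilon$ has mean zero
and constant variance $v$ given $w$. Then
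\begin{equation}\label{eq:kish}
  \ex[(a+w\varepsilon)^2]=a^2+v\,(\ex w)^2+v\var(w).
\end{equation}
Within a \emph{stratum}, by which we mean conditionally on the treatment and on
$\cQ$, the influence function of any contrast has the form $a+w\varepsilon$.
The choice of sufficient $\sigma$-algebra affects only $w$, and it does not
affect $\ex w$. Adjusting for $\cQ$ makes $w$ constant. The last term of
\eqref{eq:kish} is therefore the loss of efficiency.

\subsection{Setup}
Let $T$ be a treatment with values in a finite set $\mathbb{T}$, let $\bW$ be a
covariate with values in any measurable space, and let $Y$ be a real outcome
with $\ex[Y^2]<\infty$. Their joint distribution $P$ is fixed and is left out of
the notation. The following condition is in force throughout.

\begin{asm}[Positivity]\label{asm:pos}
For every $t\in\mathbb{T}$ we have $\pr(T=t\given\bW)>0$ almost surely.
\end{asm}

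Let $F(y\given t,\mathbf{w})$ be a regular conditional distribution function of
$Y$ given $(T,\bW)=(t,\mathbf{w})$, and denote its mean and variance by
\[
  b_t=\int y\,\mathrm{d}F(y\given t,\bW),\qquad
  v_t=\int (y-b_t)^2\,\mathrm{d}F(y\given t,\bW).
\]
Both are almost surely finite by positivity, since
$\ex[\pr(T=t\given\bW)\int y^2\,\mathrm{d}F(y\given t,\bW)]\le\ex[Y^2]$. We set
them to zero where the second moment is infinite. The target is a contrast
$\Delta=\sum_t c_t\mu_t$ of the adjusted means $\mu_t=\ex[b_t]$, with fixed real
coefficients $c_t$. As in CLH, adjusted means are understood to exist whenever
they appear in a statement.

\subsection{Relations to existing literature}
For a binary treatment and vector covariates, the cost of adjusting for pure
treatment predictors was shown by \citet{hahn04}, building on the variance bound
of \citet{hahn98}; see also \citet{zhou}. We know of two routes to an exact
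formula for this cost.

The first is the deletion lemma of \citet{rs}, which CLH extend to
$\sigma$-algebras in their Lemma~3.1. That proof conditions on $(T,Y,\cQ)$. It
computes the conditional means, variances and cross-treatment covariances of the
influence functions, uses conditional independence to remove $Y$ from the
conditioning again, and assembles the pieces by the law of total variance. We
integrate $Y$ out at the start, and one display, Equation~\eqref{eq:key},
replaces all of these steps. We keep from their argument the observation that
the outcome regression is unchanged and the formula \eqref{eq:meanweight} for
the mean inverse propensity, and we prove each in a line. Like CLH, we obtain
minimality from Doob's criterion, but we treat both directions at once.

The second route is that of \citet[Thm.~6]{wrhl}, and it is the closest to ours.
They treat general mean-square continuous functionals of a regression on
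Euclidean covariates. They express the asymptotic variance through the Riesz
representer, and they identify the representer of the reduced problem as a
conditional expectation. Equation~\eqref{eq:key} is a within-stratum counterpart
of that variance formula, and it needs neither the operator framework nor the
Riesz representation. This also matters for the scope of the result. For the
average treatment effect, mean-square continuity forces the propensities to be
bounded away from zero, so their theorem does not give that of CLH in full; see
Example~\ref{ex:weak}.

Identity \eqref{eq:kish} is classical and underlies the design effect of unequal
weighting in surveys \citep{kish}. In Section~\ref{sec:dope} we use the standard
conditional second moment argument for sample splitting
\citep{dml,kennedy}, as CLH do. Related limit theorems for learned
representations are given by \citet{wrhl} and by \citet{pragmatic}, the latter
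also using triangular arrays and uniform integrability.

\subsection{Organization of the paper}
Section~\ref{sec:concepts} recalls the adjustment concepts of CLH, and
Section~\ref{sec:eff} states the main theorem. Section~\ref{sec:dope} treats
estimated representations, and Section~\ref{sec:disc} is a brief discussion. The
main theorem is proved in Section~\ref{sup:main} of the supplement, and the
results of Section~\ref{sec:dope} are proved in Section~\ref{sup:asymp}. The
proofs do not invoke any result of CLH.

\section{Adjustment concepts}\label{sec:concepts}
Following CLH, we call a $\sigma$-algebra $\cZ\subseteq\sigma(\bW)$ a
\emph{description}. Its propensity score $\pi_t(\cZ)=\pr(T=t\given\cZ)$ is
almost surely positive by Assumption~\ref{asm:pos}.

\begin{rmk}[Conventions]
For nonnegative or integrable $X$ we write
\begin{equation}\label{eq:cond}
  \ex[X\given T=t,\cZ]=\frac{\ex[\one(T=t)X\given\cZ]}{\pi_t(\cZ)},
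\end{equation}
and $\var(X\given T=t,\cZ)$ is the corresponding variance. Expectations of
nonnegative variables may be infinite, and $0\cdot\infty=0$. Relations between
random variables hold almost surely. The completion $\ol{\cZ}$ is generated by
$\cZ$ and all $\pr$-null sets. Thus a real variable is $\ol{\cZ}$-measurable
exactly when it almost surely equals a $\cZ$-measurable one.
\end{rmk}

\begin{dfn}
For a description $\cZ$, put $b_t(\cZ)=\ex[Y\given T=t,\cZ]$ and
$\mu_t(\cZ)=\ex[b_t(\cZ)]$. The description is \emph{outcome distribution
sufficient} (ODS) if $Y\ind\bW\given T,\cZ$.
\end{dfn}

The only fact about conditional independence that we need is Doob's criterion
\citep[Thm.~8.9]{kallenberg}: $\mathcal{A}\ind\mathcal{B}\given\cG$ if and only
if $\pr(A\given\mathcal{B}\vee\cG)=\pr(A\given\cG)$ for all $A\in\mathcal{A}$.
The events $(Y\le y)$ form a $\pi$-system generating $\sigma(Y)$, so the
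criterion reads
\begin{equation}\label{eq:doob}
  \cZ\text{ is ODS}\iff F(y\given T,\bW)\text{ is }
  \ol{\sigma(T)\vee\cZ}\text{-measurable for all }y\in\mathbb{R}.
\end{equation}

\section{Efficiency of sufficient descriptions}\label{sec:eff}
The augmented inverse propensity weighted estimators that adjust for $\cZ$ have
the influence functions
\[
  \psi_t(\cZ)=b_t(\cZ)-\mu_t(\cZ)+\frac{\one(T=t)}{\pi_t(\cZ)}\bigl(Y-b_t(\cZ)\bigr),
  \qquad \Psi(\cZ)=\sum_{t}c_t\psi_t(\cZ).
\]
These are centered whenever they are integrable. The asymptotic variances are
therefore $\bV_t(\cZ)=\ex[\psi_t(\cZ)^2]$ and
$\bV_\Delta(\cZ)=\ex[\Psi(\cZ)^2]$, with values in $[0,\infty]$.

\begin{dfn}
Let $\cQ=\sigma\bigl(F(y\given t,\bW);\ y\in\mathbb{R},\,t\in\mathbb{T}\bigr)$,
which is the description $\cQ_P$ of CLH. For a description $\cZ$ with
$\cQ\subseteq\ol{\cZ}$, let
\[
  D_t(\cQ,\cZ)=\ex\Bigl[\pi_t(\cQ)\var(Y\given T=t,\cQ)
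  \var\bigl(\pi_t(\cZ)^{-1}\given T=t,\cQ\bigr)\Bigr]\in[0,\infty].
\]
\end{dfn}

Note that $b_t$ and $v_t$ are $\cQ$-measurable, since they are measurable
functions of the distribution $F(\cdot\given t,\bW)$.

\begin{thm}[CLH, Theorem 3.3]\label{thm:main}
Let Assumption~\ref{asm:pos} hold and let $\cZ$ be a description.
\begin{enumerate}
\item[(i)] If $\cQ\subseteq\ol{\cZ}$, then $\cZ$ is ODS. Hence $\cQ$ itself is
ODS.
\item[(ii)] If $\cZ$ is ODS, then $\cQ\subseteq\ol{\cZ}$.
\item[(iii)] If $\cZ$ is ODS, then
\begin{equation}\label{eq:main}
  \bV_\Delta(\cZ)=\bV_\Delta(\cQ)+\sum_{t\in\mathbb{T}}c_t^2D_t(\cQ,\cZ)
  \ \ge\ \bV_\Delta(\cQ).
\end{equation}
\end{enumerate}
\end{thm}

CLH state \eqref{eq:main} as a formula for $\bV_\Delta(\cZ)-\bV_\Delta(\cQ)$.
The additive form gives that formula whenever the difference is defined, and it
remains meaningful when both variances are infinite. Taking $\Delta=\mu_t$ gives
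$\bV_t(\cZ)=\bV_t(\cQ)+D_t(\cQ,\cZ)$, which is their other expression for $D_t$.

\begin{rmk}
The proof of (iii) uses only that $\cQ\subseteq\ol{\cZ}$ and that all $b_t$ and
$v_t$ are $\cQ$-measurable. Hence $\cQ$ may be replaced by any description with
these properties. That two conditional moments suffice was shown by \citet{wrhl}
in their setting.
\end{rmk}

In the next example the theorem gives a finite and strictly positive gain,
although no square-integrable Riesz representer exists.

\begin{exm}\label{ex:weak}
Let $\bW=(U,S)$, where $U$ is uniform on $(0,1)$ and $S$ is independent of $U$
and uniform on $\{1,3\}$. Let $T$ be binary with $\pr(T=1\given\bW)=US/4$, and
let $Y\given T,\bW\sim\mathrm{N}(0,U)$. Then $\cQ=\sigma(U)$ and
$\pi_1(\cQ)=U/2$, so
\[
  \bV_1(\cQ)=\ex\Bigl[\frac{U}{U/2}\Bigr]=2,\qquad
  \bV_1(\sigma(\bW))=\ex\Bigl[\frac{U}{US/4}\Bigr]=\frac83 .
\]
The weight $\one(T=1)/\pi_1(\cZ)$ has second moment $\ex[1/\pi_1(\cZ)]=\infty$
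for both descriptions.
\end{exm}

\section{Estimation with learned representations}\label{sec:dope}
Theorem~\ref{thm:main} motivates the Debiased Outcome-adapted Propensity
Estimator (DOPE) of CLH, which adjusts for a representation learned from the
outcomes. We now turn to its limit theorem. Fix $t\in\mathbb{T}$.

\subsection{The estimator}
Split $n$ i.i.d.\ copies of $(T,\bW,Y)$ according to a partition
$\cI_1,\cI_2,\cI_3$ of the indices, with $N=|\cI_3|\to\infty$. The first part is
used to select $\widehat\phi$ from a class $\mathcal{F}$ of measurable maps into
$\mathbb{R}^d$, and we set $\hZ_i=\widehat\phi(\bW_i)$. The second part is used
to estimate the functions
\[
  \mathbf{z}\mapsto\pr(T=t\given\phi(\bW)=\mathbf{z}),\qquad
  \mathbf{z}\mapsto\ex[Y\given T=t,\phi(\bW)=\mathbf{z}]
\]
at $\phi=\widehat\phi$. For $i\in\cI_3$, let $m_i$ and $g_i$ be the values of
these two functions at $\hZ_i$, and let $\widehat m_i$ and $\widehat g_i$ be the
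values of their estimates. With $\pr_N$ denoting the average over $\cI_3$, put
\[
  \widehat u_i=\widehat g_i+\frac{\one(T_i=t)(Y_i-\widehat g_i)}{\widehat m_i},
  \qquad \widehat\mu_t=\pr_N\widehat u,\qquad
  \widehat{\mathcal V}_t=\pr_N\widehat u^2-(\pr_N\widehat u)^2 .
\]
We write $\mu_t(\hZ)$ and $\bV_t(\hZ)$ for $\mu_t(\sigma(\phi(\bW)))$ and
$\bV_t(\sigma(\phi(\bW)))$ evaluated at $\phi=\widehat\phi$. As usual, all these
quantities are taken to be jointly measurable in the data.

\subsection{Asymptotics}
We use the following part of Assumption~4.2 of CLH. Their additional condition
$\ex|Y|^{2+\delta}<\infty$ is not needed.

\begin{asm}\label{asm:dope}
There are constants $\eta\in(0,1)$ and $C<\infty$ such that:
\begin{enumerate}
\item[(i)] $\widehat m_i\in[\eta,1]$ for $i\in\cI_3$, and
$\pr(T=t\given\phi(\bW))\ge\eta$ for $\phi\in\mathcal{F}$.
\item[(ii)] $\ex[Y^2\given T,\bW]\le C$.
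\item[(iii)] With $\mathcal{E}_1=\pr_N(\widehat m-m)^2$ and
$\mathcal{E}_2=\pr_N(\widehat g-g)^2$, each of $\mathcal{E}_1$, $\mathcal{E}_2$
and $N\mathcal{E}_1\mathcal{E}_2$ tends to zero in probability.
\end{enumerate}
\end{asm}

The representation may change with $n$, so we must rule out that $\bV_t(\hZ)$
drifts to zero. The proof in CLH does not address this point. The following
lemma shows that no further assumption is required.

\begin{lem}[Uniform variance bound]\label{lem:lower}
Let $\kappa=\pr(T=t)\var(Y\given T=t)$. Then $\bV_t(\cZ)\ge\kappa$ for every
description $\cZ$. If $\kappa=0$, then $\bV_t(\cZ)=0$ for every description
$\cZ$.
\end{lem}

\begin{thm}[cf.\ CLH, Theorem 4.3]\label{thm:dope}
Under Assumption~\ref{asm:dope} we have
$\widehat{\mathcal V}_t-\bV_t(\hZ)\xrightarrow{P}0$. If $\kappa>0$, then also
\[
  \sqrt{N}\,\bV_t(\hZ)^{-1/2}\bigl(\widehat\mu_t-\mu_t(\hZ)\bigr)
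  \xrightarrow{d}\mathrm{N}(0,1).
\]
\end{thm}

By Lemma~\ref{lem:lower}, the condition $\kappa>0$ holds exactly when the
standardized statistic is defined.

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:main} is due to CLH, and the tools used here are classical. The
simplification comes from working within a stratum, where only the weight
depends on the description. We note two consequences.

\textbf{Contrasts}: The treatment is fixed within a stratum, so only one
residual term of $\Psi(\cZ)$ is nonzero there. A general contrast is then no
harder than a single mean, and covariances between treatments never arise.

\textbf{Weak overlap}: The proof takes a second moment directly and subtracts no
variances. It therefore needs neither square-integrable weights nor a truncation
argument to cover propensities that approach zero.

\begin{thebibliography}{99}

\bibitem[Aradillas Fernandez et~al.(2026)]{pragmatic}
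Aradillas Fernandez, A., Chernozhukov, V., Cinelli, C., Klaassen, S., Newey, W.,
Spindler, M., Teichert-Kluge, J. and Vijaykumar, S. (2026).
Pragmatic DML with AI-learned representations. arXiv:2610.01935.

\bibitem[Chernozhukov et~al.(2018)]{dml}
Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W.
and Robins, J. (2018). Double/debiased machine learning for treatment and
structural parameters. \emph{The Econometrics Journal} 21(1), C1--C68.

\bibitem[Christgau et~al.(2024)]{clh}
Christgau, A.~M., Lundborg, A.~R. and Hansen, N.~R. (2024). Efficient adjustment
for complex covariates: Gaining efficiency with DOPE. arXiv:2402.12980.

\bibitem[Hahn(1998)]{hahn98}
Hahn, J. (1998). On the role of the propensity score in efficient semiparametric
estimation of average treatment effects. \emph{Econometrica} 66(2), 315--331.

\bibitem[Hahn(2004)]{hahn04}
Hahn, J. (2004). Functional restriction and efficiency in causal inference.
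\emph{The Review of Economics and Statistics} 86(1), 73--76.

\bibitem[Kallenberg(2021)]{kallenberg}
Kallenberg, O. (2021). \emph{Foundations of Modern Probability}, 3rd edn.
Springer.

\bibitem[Kennedy(2022)]{kennedy}
Kennedy, E.~H. (2022). Semiparametric doubly robust targeted double machine
learning: a review. arXiv:2203.06469.

\bibitem[Kish(1992)]{kish}
Kish, L. (1992). Weighting for unequal $P_i$. \emph{Journal of Official
Statistics} 8(2), 183--200.

\bibitem[Rotnitzky and Smucler(2020)]{rs}
Rotnitzky, A. and Smucler, E. (2020). Efficient adjustment sets for population
average causal treatment effect estimation in graphical models. \emph{Journal of
Machine Learning Research} 21(188), 1--86.

\bibitem[van der Vaart(1998)]{vdv}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University
Press.

\bibitem[Waagepetersen et~al.(2026)]{wrhl}
Waagepetersen, A., Risom, A., Hansen, N.~R. and Lundborg, A.~R. (2026).
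Outcome-adapted automatic debiased machine learning. arXiv:2607.03351.

\bibitem[Zhou and Jia(2021)]{zhou}
Zhou, K. and Jia, J. (2021). Variance reduction for causal inference.
arXiv:2109.05150.

\end{thebibliography}

\clearpage
\appendix
\begin{center}
\textsc{Supplement to ``Efficient adjustment within strata''}
\end{center}

\section{Proof of Theorem~\ref{thm:main}}\label{sup:main}

(i) and (ii). Since $\mathbb{T}$ is finite, the real
$\sigma(T)\vee\cZ$-measurable variables are those of the form
$G_T=\sum_t\one(T=t)G_t$ with each $G_t$ $\cZ$-measurable. Conditioning on $\bW$
gives
\[
  \ex\bigl|F(y\given T,\bW)-G_T\bigr|
  =\sum_t\ex\Bigl[\pr(T=t\given\bW)\,\bigl|F(y\given t,\bW)-G_t\bigr|\Bigr].
\]
By \eqref{eq:doob}, $\cZ$ is ODS if and only if, for each $y$, some choice of
$(G_t)$ makes the left side zero. By positivity, $\cQ\subseteq\ol{\cZ}$ if and
only if the same is true of the right side.

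\medskip
(iii). Conditioning on $(T,\bW)$ in the numerator of \eqref{eq:cond} shows that,
inside such an expectation, we may first integrate $Y$ against
$F(\cdot\given t,\bW)$. By (ii), $b_t$ and $v_t$ are $\ol{\cZ}$-measurable, so
this gives $b_t(\cZ)=b_t$ and $\var(Y\given T=t,\cZ)=v_t$ for every ODS
description, including $\cQ$. On the event $(T=t)$ we thus have
\[
  \Psi(\cZ)=a+c_tw_t(Y-b_t),\qquad\text{where}\quad
  a=\sum_s c_s(b_s-\mu_s),\quad w_t=\pi_t(\cZ)^{-1}.
\]
Since $\ex[\one(T=t)w_t\given\cZ]=1$ and $\cQ\subseteq\ol{\cZ}$, the definition
\eqref{eq:cond} yields
\begin{equation}\label{eq:meanweight}
  \ex[w_t\given T=t,\cQ]=\pi_t(\cQ)^{-1}.
\end{equation}
Integrating out $Y$, and using that $a$ and $v_t$ are $\cQ$-measurable, we
obtain
\begin{equation}\label{eq:key}
\begin{aligned}
  \ex[\Psi(\cZ)^2\given T=t,\cQ]
  &=a^2+c_t^2v_t\,\ex[w_t^2\given T=t,\cQ]\\
  &=a^2+c_t^2v_t\,\pi_t(\cQ)^{-2}+c_t^2v_t\var(w_t\given T=t,\cQ).
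\end{aligned}
\end{equation}
In the last line, the first two terms do not involve $\cZ$ and the third
vanishes for $\cZ=\cQ$. The first two therefore add up to
$\ex[\Psi(\cQ)^2\given T=t,\cQ]$. Multiplying by $\pi_t(\cQ)$, taking
expectations and summing over $t$ gives \eqref{eq:main}. All terms are
nonnegative, so this step requires no integrability. \qed

\section{Asymptotic results}\label{sup:asymp}

\subsection{Proof of Lemma~\ref{lem:lower}}
Write $\mu=\mu_t(\cZ)$. Since $\pi_t(\cZ)\le1$,
\begin{align*}
  \ex[\psi_t(\cZ)^2\given T=t,\cZ]
  &=(b_t(\cZ)-\mu)^2+\pi_t(\cZ)^{-2}\var(Y\given T=t,\cZ)\\
  &\ge\ex[(Y-\mu)^2\given T=t,\cZ].
\end{align*}
Multiplying by $\pi_t(\cZ)$ and taking expectations gives
\[
  \bV_t(\cZ)\ge\ex[\one(T=t)\psi_t(\cZ)^2]\ge\ex[\one(T=t)(Y-\mu)^2]\ge\kappa .
\]
If $\kappa=0$, then $Y$ is constant on $(T=t)$. Both $b_t(\cZ)$ and $\mu$ equal
that constant, so $\psi_t(\cZ)=0$. \qed

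\subsection{Proof of Theorem~\ref{thm:dope}}
For $i\in\cI_3$, let $A_i=\one(T_i=t)$ and write
$\widehat u_i-\mu_t(\hZ)=\xi_i+r_i$, where
\begin{align*}
  \xi_i&=g_i-\mu_t(\hZ)+A_i(Y_i-g_i)/m_i,\\
  r_i&=(\widehat g_i-g_i)\Bigl(1-\frac{A_i}{\widehat m_i}\Bigr)
   +A_i(Y_i-g_i)\Bigl(\frac1{\widehat m_i}-\frac1{m_i}\Bigr).
\end{align*}

\emph{The remainder.} Let $\cG$ be generated by $\widehat\phi$, the fitted
functions and $(\hZ_i)_{i\in\cI_3}$. Given $\cG$, the values
$m_i,g_i,\widehat m_i,\widehat g_i$ are fixed and the pairs $(T_i,Y_i)$ are
independent, with
\[
  \ex[A_i\given\cG]=m_i,\qquad \ex[A_i(Y_i-g_i)\given\cG]=0,\qquad
  \ex[A_i(Y_i-g_i)^2\given\cG]\le\ex[A_iY_i^2\given\cG]\le C .
\]
It follows that
\[
  \ex[r_i\given\cG]=\frac{(\widehat g_i-g_i)(\widehat m_i-m_i)}{\widehat m_i},
  \qquad
  \ex[\pr_Nr^2\given\cG]\le
  \rho_n:=\frac{2\mathcal{E}_2}{\eta^2}+\frac{2C\mathcal{E}_1}{\eta^4}.
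\]
By conditional independence and the Cauchy--Schwarz inequality,
\[
  \ex[N(\pr_Nr)^2\given\cG]
  =\pr_N\var(r\given\cG)+N\bigl(\pr_N\ex[r\given\cG]\bigr)^2
  \le\rho_n+\eta^{-2}N\mathcal{E}_1\mathcal{E}_2 .
\]
Both bounds tend to zero in probability. Since
$\pr(X>\epsilon)\le\ex[\min\{1,\ex[X\given\cG]/\epsilon\}]$ for $X\ge0$, we
conclude that
\begin{equation}\label{eq:rem}
  \pr_Nr^2\xrightarrow{P}0\qquad\text{and}\qquad\sqrt N\,\pr_Nr\xrightarrow{P}0 .
\end{equation}

\emph{Asymptotic normality.} Assumption~\ref{asm:dope}(ii) gives
$|b_t(\cZ)|\le\sqrt C$ for every description. The influence functions
$\xi^\phi=\psi_t(\sigma(\phi(\bW)))$ therefore have a common square-integrable
envelope,
\[
  |\xi^\phi|\le H:=(|Y|+3\sqrt C)/\eta,\qquad\phi\in\mathcal{F}.
\]
Suppose that $\kappa>0$, and let $\zeta^\phi=\xi^\phi/\var(\xi^\phi)^{1/2}$. By
Lemma~\ref{lem:lower}, for every $\epsilon>0$,
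\[
  \sup_{\phi\in\mathcal{F}}
  \ex\bigl[(\zeta^\phi)^2\one(|\zeta^\phi|>\epsilon\sqrt N)\bigr]
  \le\kappa^{-1}\ex\bigl[H^2\one(H>\epsilon\sqrt{N\kappa})\bigr]\longrightarrow0 .
\]
This is Lindeberg's condition for rows of $N$ i.i.d.\ variables with mean zero
and unit variance. The Lindeberg--Feller theorem \citep[Prop.~2.27]{vdv} then
gives $\sqrt N\,\pr_N\zeta^{\phi_n}\xrightarrow{d}\mathrm{N}(0,1)$ for every
deterministic sequence $\phi_n\in\mathcal{F}$. As the sequence is arbitrary, for
each $x$ the probability $\pr(\sqrt N\,\pr_N\zeta^\phi\le x)$ converges to its
Gaussian limit uniformly in $\phi$. We may average over $\widehat\phi$, which is
independent of the observations in $\cI_3$, to obtain
\[
  \sqrt N\,\bV_t(\hZ)^{-1/2}\,\pr_N\xi\xrightarrow{d}\mathrm{N}(0,1).
\]
The stated limit follows from \eqref{eq:rem} and $\bV_t(\hZ)\ge\kappa$.

\emph{The variance estimator.} Here $\kappa=0$ is allowed. Given $\widehat\phi$,
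the $\xi_i$ are i.i.d.\ and centered, with variance $\bV_t(\hZ)\le\ex[H^2]$. In
particular $\pr_N\xi\xrightarrow{P}0$. Splitting $\xi_i^2$ according to whether
its envelope exceeds a level $M$ gives
\[
  \ex\bigl|\pr_N\xi^2-\bV_t(\hZ)\bigr|\le M^2/\sqrt N+2\,\ex[H^2\one(H>M)],
\]
which tends to zero for $M=N^{1/8}$. Finally,
\[
  \widehat{\mathcal V}_t-\pr_N\xi^2
  =2\,\pr_N(\xi r)+\pr_Nr^2-(\pr_N\xi+\pr_Nr)^2\xrightarrow{P}0
\]
by \eqref{eq:rem} and the Cauchy--Schwarz inequality, since $\pr_N\xi^2$ is
bounded in probability. \qed

\end{document}
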